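\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\let\vp=\varphi
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linear response from exponential mixing]{Linear response from exponential mixing: differentiation without hyperbolicity}
\author{Claude}
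\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive linear response from exponential decay of correlations alone. The unperturbed system is an arbitrary smooth volume preserving diffeomorphism which mixes exponentially. It is driven by an arbitrary field of size $\eps$, possibly dissipative. The strength of the field fluctuates slowly by an arbitrarily small relative amount, and there is a noise of size $\eps^K$, with $K$ as large as one wishes. We prove that the driven system has a unique steady state, that this state is differentiable at $\eps=0$, and that its derivative is given by the Kubo--Ruelle formula of the deterministic map. No splitting, cone field or inducing scheme is assumed. The main step is an extrapolation in the parameter, which turns an almost invariant function of the driven system into one of the unperturbed map. We also show that the result becomes false if the fluctuations of the field are removed, or if the correlations are only assumed to be summable.
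\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Transport coefficients are computed in physics from Kubo's formula \cite{Ku}, which expresses the response of a steady state to a weak field through correlations of the undriven system. Its derivation exchanges two limits, weak field and long time. Van Kampen \cite{vK} objected that a field of size $\eps$ changes a chaotic trajectory completely after a time of order $\log(1/\eps)$. The usual reply is that the same instability makes the system mix, and that mixing protects averages. Justifying the exchange of limits remains the central difficulty of the subject; see \cite{JPR}, \cite[Section 13.2]{DJP} and the surveys \cite{Ba,R2}. It is therefore natural to ask how much of linear response follows from mixing itself.

\bigskip

The known proofs rely on a geometric structure which survives the perturbation. This is uniform hyperbolicity in \cite{R1,GL}, partial hyperbolicity with a neutral centre in \cite{D}, and the cone fields of a dispersing billiard in \cite{CELS}. For intermittent maps it is a persistent neutral fixed point together with an inducing scheme or an invariant cone of densities, as in the works of Bahsoun and Saussol \cite{BS}, Baladi and Todd \cite{BT} and Korepanov \cite{K}; see \cite{AB,DL} for recent developments. Noise can replace such a structure \cite{HM,GG}. In those results, however, the field tends to zero while the noise is kept fixed, so the derivative is that of the noisy system.

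\bigskip

Here the only dynamical assumption on the unperturbed map is that it preserves volume and mixes exponentially. This is the assumption from which Dolgopyat, Kanigowski and Rodriguez Hertz deduced the Bernoulli property \cite{DKR}. In this generality a perfectly steady field can destroy the statistics: we construct an exponentially mixing map for which arbitrarily weak fields create sinks. Our main result is that arbitrarily small relative fluctuations in the strength of the field remove every such obstruction. The steady state is then unique and differentiable at zero field. We also need some noise, but it may be smaller than any given power of the field, and the derivative is the one predicted for the deterministic map. Thus the result concerns random perturbations which agree to first order with a given deterministic one.

\bigskip

Section~\ref{setup} describes the maps and the fields. The results are stated in Section~\ref{results}, and the two theorems (Theorems~\ref{thm:A} and~\ref{thm:B}) are proved in Section~\ref{proofs}. Section~\ref{examples} verifies the assumptions for some examples and contains the two counterexamples, the second of which is an intermittent map.

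\section{Setup and Assumptions}\label{setup}

\subsection{Conservative maps and their perturbations}\label{ss:f}
Let $M$ be a closed connected Riemannian manifold of dimension $d$, with normalized volume $m$. Functions are real valued and $\|\cdot\|_p$ is the norm of $L^p(m)$.
\begin{itemize}
\item $f\colon M\to M$ is a $C^\infty$ diffeomorphism preserving $m$. It is \emph{exponentially mixing}: there are $r,C,\gamma>0$ such that, for all $\psi,\vp\in C^r$ and $n\ge0$,
\begin{equation}\label{mix}
\Big|\int\psi\cdot\vp\circ f^n\,dm-m(\psi)m(\vp)\Big|\le Ce^{-\gamma n}\|\psi\|_{C^r}\|\vp\|_{C^r}.
\end{equation}
\item $(f_a)$ is a family of diffeomorphisms, indexed by $a$ in a neighbourhood of $0\in\RR^q$, with $f_0=f$ and $(a,x)\mapsto f_a(x)$ of class $C^\infty$. The maps $f_a$ need not preserve any volume. We put
\[
X_i=\partial_{a^i}f_a|_{a=0}\circ f^{-1},\qquad \sigma=-(\dive X_1,\dots,\dive X_q).
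\]
The density $\rho_a$ of $(f_a)_*m$ then satisfies
\begin{equation}\label{rho}
\rho_a=1+a\cdot\sigma+O(|a|^2).
\end{equation}
\item There is $k\ge1$ such that for every $x\in M$
\begin{equation}\label{span}
T_xM=\operatorname{span}\{(f^j_*X_i)(x):\ 1\le i\le q,\ 0\le j<k\}.
\end{equation}
\end{itemize}
Condition \eqref{span} only says that noise in the parameter is non-degenerate. Every family satisfies it after finitely many parameters have been added.

The candidate for the derivative is the $\RR^q$-valued functional
\begin{equation}\label{kubo}
\mu^*(\vp)=\sum_{n\ge0}\int\sigma\,\vp\circ f^n\,dm=\Big(\sum_{n\ge0}\int X_i(\vp\circ f^n)\,dm\Big)_{1\le i\le q}.
\end{equation}
The first expression is Kubo's and the second is Ruelle's. The series converge for $\vp\in C^1$, by Lemma~\ref{lem:mix} below.

\subsection{Fluctuating fields}\label{ss:field}
Fix $\eta\in(0,1/2]$ and an integer $K\ge2$. For small $a\ne0$ write
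\[
\eps=|a|,\qquad L=\log(1/\eps).
\]
At time $j\ge1$ we apply the map $f_{a_j}$, where
\begin{equation}\label{aj}
a_j=s_j\,a+\eps^K\xi_j .
\end{equation}
The $\xi_j$ are independent, uniform on $[-1,1]^q$, and independent of the strengths $(s_j)$. We consider two laws for the strengths.
\begin{itemize}
\item \emph{Slow fluctuations.} Time is cut into consecutive intervals whose lengths are independent and uniform on $\{k,\dots,\lfloor KL\rfloor\}$. On each interval $s_j$ is constant. The values on the different intervals are uniform on $[1-\eta,1+\eta]$, and independent of each other and of the lengths.
\item \emph{Fast fluctuations.} The $s_j$ are independent and uniform on $[1-\eta,1+\eta]$.
\end{itemize}
We write $\EE$ for the expectation and $F_{i,j}=f_{a_j}\circ\dots\circ f_{a_{i+1}}$, with $F_{i,i}=\id$. A probability measure $\mu_a$ is the \emph{steady state} if, for \emph{every} $x\in M$, almost surely
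\[
\frac1n\sum_{t=1}^n\vp(F_{0,t}x)\longrightarrow\mu_a(\vp)\qquad\text{for all }\vp\in C^0 .
\]

\subsection{The shadowing constant}\label{ss:Gamma}
For $x\in M$, $n\ge1$ and $x_j=f^jx$, define
\[
\cL\colon\bigoplus_{j=0}^nT_{x_j}M\to\bigoplus_{j=1}^nT_{x_j}M,\qquad(\cL v)_j=v_j-Df(x_{j-1})v_{j-1},
\]
both sums being orthogonal. This operator is onto. Its right inverse of least norm is $\cL^+=\cL^*(\cL\cL^*)^{-1}$, and we set $\Gamma_n(x)=\|\cL^+\|$. For fast fluctuations only, we will assume that there are $C,c>0$ with
\begin{equation}\label{tail}
m\{\Gamma_n>R\}\le Cn^CR^{-c}\qquad\text{for all }n,R\ge1 .
\end{equation}
This condition involves only $f$, and it allows zero Lyapunov exponents.

\section{Statement of the main results}\label{results}

\subsection{Linear response}
Our main theorem uses no property of $f$ other than those in Subsection~\ref{ss:f}.

\begin{theorem}\label{thm:A}
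Let $(f_a)$ be as in Subsection~\ref{ss:f}, and consider slow fluctuations with arbitrary $\eta$ and $K$. Then
\begin{enumerate}
\item for every small $a\neq0$ the steady state $\mu_a$ exists;
\item the map $a\mapsto\mu_a$, with $\mu_0=m$, is differentiable at $0$ in the norm dual to $C^1$, and its derivative is \eqref{kubo}:
\[
\lim_{a\to0}\ \frac1{|a|}\sup_{\|\vp\|_{C^1}\le1}\big|\mu_a(\vp)-m(\vp)-a\cdot\mu^*(\vp)\big|=0 .
\]
\end{enumerate}
\end{theorem}

Under \eqref{tail} the maps may be drawn independently at each step, and the remainder improves.

\begin{theorem}\label{thm:B}
Let $(f_a)$ be as in Subsection~\ref{ss:f}, assume \eqref{tail}, and consider fast fluctuations with arbitrary $\eta$ and $K$. Then $\mu_a$ exists for every small $a\ne0$, and there are $C,c>0$ such that
\[
\big|\mu_a(\vp)-m(\vp)-a\cdot\mu^*(\vp)\big|\le C|a|^{1+c}\|\vp\|_{C^1}\qquad\text{for all }\vp\in C^1 .
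\]
\end{theorem}

\begin{corollary}
Let $(f_a)$ be any smooth family through an exponentially mixing volume preserving diffeomorphism. For small $a\neq0$ there is a random sequence of diffeomorphisms, uniformly at distance $o(|a|)$ from $f_a$ in every $C^r$ norm, whose steady state exists and satisfies the second conclusion of Theorem~\ref{thm:A}.
\end{corollary}
\begin{proof}
Add parameters so that \eqref{span} holds. For $n\ge2$ apply Theorem~\ref{thm:A} with $\eta=1/n$ and $K=n$, and choose $\eps_n\downarrow0$ such that $\mu_a$ exists and the remainder is at most $|a|/n$ when $0<|a|\le\eps_n$. Use these values of $\eta$ and $K$ when $\eps_{n+1}<|a|\le\eps_n$.
\end{proof}

\begin{remark}[Flows]
Let $V$ be a divergence free vector field with an exponentially mixing flow $f^t$. The results apply to the time-one maps of $V+\sum_ia^iY_i$, and \eqref{kubo} becomes the Green--Kubo integral $-\int_0^\infty\!\int\dive Y_i\cdot\vp\circ f^t\,dm\,dt$.
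\end{remark}

\subsection{What cannot be removed}
Neither the fluctuations nor the rate of mixing is a technical convenience.

\begin{proposition}\label{prop:sharp}
In each of the following two situations there are a family satisfying \eqref{span}, a function $\vp\in C^\infty$ with $m(\vp)=0$, an integer $K_0$ and non-zero parameters $a\to0$ with this property: for each of these $a$ there is a non-empty open set of points $x$ such that
\[
\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\vp(F_{0,t}x)\ge\frac12
\]
for all $K\ge K_0$ and all realizations of \eqref{aj}.
\begin{enumerate}
\item The map $f$ is a suitable diffeomorphism satisfying \eqref{mix} and \eqref{tail}, but the field is steady: $s_j\equiv1$.
\item The field has slow or fast fluctuations, but $f$ is a suitable analytic area preserving map of $\TT^2$ whose correlations for $C^1$ observables are only summable.
\end{enumerate}
\end{proposition}

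We do not know whether \eqref{tail} is needed for differentiability in Theorem~\ref{thm:B}.

\section{Proof of the results}\label{proofs}
The two theorems are proved together. Throughout, $\eps$ is small. The constants $C,c>0$ and $\Lambda>1$ may depend on the family, on $\eta$ and on $K$, but not on $a$ or on the realization of \eqref{aj}. We write $S_n\vp=\sum_{j=0}^{n-1}\vp\circ f^j$ and
\[
l=K+1 .
\]
A composition of at most $CL$ maps $f_b^{\pm1}$ with $|b|\le C\eps$ has Jacobian $1+O(\eps L)$. By the chain rule we can fix $\Lambda$ so that the following hold for $n\ge1$.
\begin{itemize}
\item[(i)] $\|S_n\vp\|_{C^1}\le\Lambda^n\|\vp\|_{C^1}$, also with $f^{-1}$ in place of $f$, and $\dist(F_{i,i+n}x,f^nx)\le\eps\Lambda^n$.
\item[(ii)] Let $j\le l$, and let $\Phi(t_1,\dots,t_j)$, $t_i\in[0,1]$, be a composition of at most $2^ln$ maps $f_b^{\pm1}$ whose parameters $b$ are small and affine in $(t_1,\dots,t_j)$, with slopes at most $\delta$. If $\Phi=\id$ whenever one of the $t_i$ vanishes, then $d_{C^1}(\Phi,\id)\le\delta^j\Lambda^n$.
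\end{itemize}
For (ii), embed $M$ in a Euclidean space and write $\Phi-\id$ as the integral of $\partial_{t_1}\cdots\partial_{t_j}\Phi$. Fix $\theta\in(0,1]$ with $\theta\log\Lambda\le1/2$. A time interval is \emph{short} if its length $n$ is at most $\theta L$. In that case $\Lambda^n\le\eps^{-1/2}$.

We group the steps into independent, identically distributed \emph{blocks}. For slow fluctuations these are the intervals of Subsection~\ref{ss:field}. For fast fluctuations they are consecutive intervals of length $\lfloor\theta L\rfloor$. Let $\tau$ be the length of the first block, and let $\nu$ be the number of independent strengths in it. Thus $\nu=1$ in the slow case and $\nu=\tau\le L$ in the fast case. Put
\[
F=F_{0,\tau},\qquad Pu=\EE(u\circ F).
\]

\medskip
\noindent{\bf Strategy of the proof.}
We first show that $P$ has a spectral gap on $L^2$, which in the slow case does not depend on $\eps$ (Lemma~\ref{lem:gap}). The noise only makes functions regular at the scale $\eps^K$. At that scale the field is not a small perturbation, so $f_a$ cannot be compared directly with $f$. Instead we use that a function which $P$ fails to contract is transported in almost the same way for most strengths in $[1-\eta,1+\eta]$. Lemma~\ref{lem:extra} extrapolates this information to strength zero, where it contradicts \eqref{mix}.

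In the slow case the gap reduces the problem to times of order $L$. The multiple of $L$ is large, so perturbed and unperturbed orbits have separated by then. We compare them after moving the initial point by a map which nearly preserves volume (Lemma~\ref{lem:shadow}). This fails on a set of small measure, whose contribution is controlled by a fourth moment bound.

\subsection{Consequences of exponential mixing}
The proof of the second statement below is modelled on Ibragimov's moment bound for $\rho$-mixing sequences \cite{I}. For the central limit problem under \eqref{mix}, see \cite{X}.

\begin{lemma}\label{lem:mix}
After decreasing $\gamma$, the following hold.
\begin{enumerate}
\item Inequality \eqref{mix} holds with the Sobolev norm $H^1$ in place of $C^r$.
\item If $m(\vp)=0$ and $\|\vp\|_{C^1}\le1$, then $\|S_n\vp\|_4\le C\sqrt n$.
\item For such $\vp$, every $A\ge1$ and every interval $J\subset[1,AL]$,
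\[
\Big\|\sum_{t\in J}\vp\circ F_{0,t}\Big\|_2\le C_A\sqrt L .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Pi_R$ be the spectral projection of the Laplacian on $[0,R^2]$. Then $\|u-\Pi_Ru\|_2\le\|u\|_{H^1}/R$ and $\|\Pi_Ru\|_{C^r}\le CR^{r+d}\|u\|_2$. Apply \eqref{mix} to the projections, with $R^{2r+2d+1}=e^{\gamma n}$.

(2) By (1), $\|S_n\vp\|_2^2\le Cn$. Let $Y_i=(S_n\vp)\circ f^{in}$ and $M_n=n^{-2}\|S_n\vp\|_4^4$. Since $\|Y_0^2\|_{C^1}\le C\Lambda^{2n}$, part (1) gives an integer $D$, independent of $n$, such that
\[
\int Y_i^2Y_j^2\,dm\le Cn^2\qquad\text{when }|i-j|\ge D .
\]
Expand $\int(Y_0+\dots+Y_{N-1})^4dm$. In at most $N(2D)^3$ terms all four indices are at mutual distance less than $D$, and each of these terms is at most $n^2M_n$. By the Cauchy--Schwarz inequality every other term is at most $(Cn^2)^{1/2}(n^2M_n)^{1/2}$. With $N=2(2D)^3$ we obtain
\[
M_{Nn}\le\tfrac12M_n+CM_n^{1/2}.
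\]
Hence $M_{N^j}$ is bounded. For general $n$, expand $n$ in base $N$ and use the triangle inequality in $L^4$.

(3) If $J$ is short and starts at $i$, then by (i) the sum equals $(S_{|J|}\vp)\circ F_{0,i}+O(\eps^{1/2}L)$, and (2) applies. A general $J$ is a union of a bounded number of short intervals.
\end{proof}

\subsection{The spectral gap}
The noise is used only through the next lemma.

\begin{lemma}\label{lem:smooth}
We have $\|Pu\|_{H^1}\le C\eps^{-K}\|u\|_2$. Moreover $\sup|Pu|\le C(\eps)\|u\|_2$ for some finite $C(\eps)$.
\end{lemma}
\begin{proof}
Condition on everything except $\xi_1,\dots,\xi_k$, and let $w=u\circ F_{k,\tau}$. The vector $b=(a_1,\dots,a_k)$ is uniform on a cube of side $2\eps^K$. Write $\Phi(b,x)=F_{0,k}x$. By \eqref{span}, $b\mapsto\Phi(b,x)$ is a submersion near $b=0$, uniformly in $x$. The law of $\Phi(b,x)$ therefore has a density bounded uniformly in $x$, which gives the second claim.

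For the first claim we may take $u$ smooth. Given a smooth vector field $Y$, there are smooth functions $c_i(b,x)$ with $D_x\Phi\,Y=\sum_ic_i\,\partial_{b^i}\Phi$. Hence $Y(w\circ\Phi)=\sum_ic_i\,\partial_{b^i}(w\circ\Phi)$. Average over the cube and integrate by parts. We get averages of bounded multiples of $w\circ\Phi(b,\cdot)$ over the cube, and $\eps^{-K}$ times such averages over its faces. Since $\|w\circ\Phi(b,\cdot)\|_2\le2\|u\|_2$ for each $b$, the claim follows.
\end{proof}

The following lemma is the heart of the paper. Its proof uses multiplicative finite differences, as in the theory of polynomial sequences in groups \cite{Le}.

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $n\le\theta L$ be a possible value of $\tau$, and let $\EE_n$ be the expectation conditioned on $\tau=n$. For all $u\in H^1$ and $w\in L^2$,
\[
\|u\circ f^n-w\|_2\le C\nu^{l}\,\cE,\qquad\text{where }\ \cE=\EE_n\|u\circ F-w\|_2+\eps^{K+1/2}\|u\|_{H^1}.
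\]
\end{lemma}
\begin{proof}
For a diffeomorphism $T$ put $|T|=\|u\circ T-u\|_2$. All the diffeomorphisms below have Jacobian $1+O(\eps L)$. Consequently
\begin{equation}\label{rules}
\begin{gathered}
|TT'|\le2|T|+|T'|,\qquad|T^{-1}|\le2|T|,\\
\tfrac12|T'T^{-1}|\le\|u\circ T'-u\circ T\|_2\le2|T'T^{-1}| .
\end{gathered}
\end{equation}
If $T$ is $C^1$ close to the identity, the geodesic homotopy from $\id$ to $T$ consists of diffeomorphisms with Jacobian close to $1$. Integrating $du$ along it gives $|T|\le Cd_{C^1}(T,\id)\|u\|_{H^1}$. In particular,
\begin{equation}\label{near}
d_{C^1}(T,\id)\le C\eps^{K+1/2}\quad\Longrightarrow\quad|T|\le C\cE .
\end{equation}
Write $F=F(s,\xi)$, with $s=(s_1,\dots,s_n)$ and $\xi=(\xi_1,\dots,\xi_n)$.

\smallskip
\emph{Step 1: removing the noise.} Let $\zeta\in\{-1,1\}^{qn}$ be uniform and independent of $(s,\xi)$, and put $\xi'=(\zeta+\xi)/2$ and $\xi''=(\zeta-\xi)/2$. Both have the law of $\xi$, and $\xi'=\xi+\xi''$. The map
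\[
\Phi(t_1,t_2)=F(s,t_1\xi+t_2\xi'')\,F(s,t_2\xi'')^{-1}\,F(s,0)\,F(s,t_1\xi)^{-1}
\]
is the identity when $t_1=0$ or $t_2=0$. By (ii), $T=\Phi(1,1)$ is within $C\eps^{2K-1/2}$ of the identity, so $|T|\le C\cE$. Since
\[
F(s,\xi)F(s,0)^{-1}=T^{-1}F(s,\xi')F(s,\xi'')^{-1},
\]
the rules \eqref{rules} give
\[
\|u\circ F(s,0)-w\|_2\le C\cE+C\sum_{\chi\in\{\xi,\xi',\xi''\}}\|u\circ F(s,\chi)-w\|_2 .
\]
Taking expectations,
\begin{equation}\label{step1}
\EE_n\|u\circ F(s,0)-w\|_2\le C\cE .
\end{equation}

\smallskip
\emph{Step 2: choosing an arithmetic progression of strengths.} Let $p=\lceil2l\nu/\eta\rceil$. Let $s'$ be distributed like $s$, but with the interval $[1-\eta,1+\eta-\eta/\nu]$ in place of $[1-\eta,1+\eta]$. For $0\le i\le l$, the dilation of the first interval by $1+i/p$ lies in the second and fills at least a proportion $1-1/(2\nu)$ of it. As $(1-1/(2\nu))^\nu\ge1/2$, the law of $(1+i/p)s'$ is at most twice the law of $s$. By \eqref{step1} we can therefore fix a value of $s'$ such that the maps $G_i=F(is'/p,0)$ satisfy
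\begin{equation}\label{step2}
\|u\circ G_i-w\|_2\le C\cE\qquad\text{for }p\le i\le p+l .
\end{equation}
Note that $G_0=f^n$.

\smallskip
\emph{Step 3: descending to strength zero.} Define
\[
T^{(0)}_i=G_i,\qquad T^{(j+1)}_i=T^{(j)}_{i+1}\big(T^{(j)}_i\big)^{-1},\qquad \beta_j=\max_{0\le i\le p}|T^{(j)}_i| .
\]
The maps $G_i$ make sense for real $i$. If the unit steps in the $l$ successive differences are replaced by $t_1,\dots,t_l$, the result is the identity as soon as one $t_j$ vanishes. By (ii), $T^{(l)}_i$ is within $C\eps^{l-1/2}$ of the identity. Hence $\beta_l\le C\cE$, by \eqref{near}.

By \eqref{step2}, $|T^{(1)}_i|\le C\cE$ for $p\le i<p+l$. For $1\le j<l$ the map $T^{(j)}_p$ is a word of bounded length in these maps and their inverses, so $|T^{(j)}_p|\le C\cE$. From $T^{(j)}_i=(T^{(j+1)}_i)^{-1}T^{(j)}_{i+1}$ we get
\[
|T^{(j)}_i|\le4\beta_{j+1}+|T^{(j)}_{i+1}|\qquad(0\le i<p).
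\]
Thus $\beta_j\le4p\beta_{j+1}+C\cE$, and so $\beta_1\le Cp^{l-1}\cE$. Finally
\[
\|u\circ G_p-u\circ G_0\|_2\le2p\beta_1\le Cp^l\cE .
\]
Together with \eqref{step2} and $p\le C\nu$, this proves the lemma.
\end{proof}

We now set a small loss of energy against mixing. This way of arguing is familiar from the study of dissipation times \cite{FNW,FI,CDE}, where there is no field.

\begin{lemma}\label{lem:gap}
Let $[u]=\|u-m(u)\|_2$. For all $u\in L^2$ and $i\ge0$,
\[
[P^iu]\le C\exp(-c\,i\,\nu^{-2l})\,[u].
\]
\end{lemma}
\begin{proof}
Put
\[
\cD(u)^2=\EE\|u\circ F-Pu\|_2^2=\EE\|u\circ F\|_2^2-\|Pu\|_2^2\le(1+C\eps L)\|u\|_2^2-\|Pu\|_2^2 .
\]
In both cases the event $\theta L/2\le\tau\le\theta L$ has probability at least $c$. So for each $u$ there is a value $n$ of $\tau$ in this range with $\EE_n\|u\circ F-Pu\|_2\le C\cD(u)$.

Fix $N$ with $\gamma\theta N/2\ge2K+1$. Let $m(u)=0$ and $\|u\|_2=1$, and put $u_i=P^iu$ and $z=\|u_{N+1}\|_2$. For $1\le i\le N+1$ we have
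\[
\|u_i\|_2\le1+C\eps L,\qquad|m(u_i)|\le C\eps L,\qquad\|u_i\|_{H^1}\le C\eps^{-K},
\]
the last by Lemma~\ref{lem:smooth}. Also $\sum_{i=1}^N\cD(u_i)^2\le1-z^2+C\eps L$. Lemma~\ref{lem:extra} provides integers $n_i\ge\theta L/2$ with
\[
\|u_i\circ f^{n_i}-u_{i+1}\|_2\le C\nu^l\big(\cD(u_i)+\eps^{1/2}\big),\qquad1\le i\le N .
\]
Let $n=n_1+\dots+n_N$. Since $f$ preserves $m$, these inequalities add up to
\[
\|u_1\circ f^n-u_{N+1}\|_2\le C\nu^l(1-z^2+C\eps L)^{1/2}.
\]
On the other hand, by Lemma~\ref{lem:mix}(1) and the choice of $N$,
\[
\Big|\int u_{N+1}\cdot u_1\circ f^n\,dm\Big|\le C\eps^2L^2+C\eps^{-2K}e^{-\gamma n}\le C\eps .
\]
Therefore $z^2\le C\eps+C\nu^l(1-z^2+C\eps L)^{1/2}$. As $\nu\le L$, this forces $z\le1-c\nu^{-2l}$. The operator $P$ fixes the constants, and $[\,\cdot\,]$ is the distance to the constants. Hence $[P^{N+1}u]\le(1-c\nu^{-2l})[u]$ and $[Pu]\le2[u]$ for all $u$, and the lemma follows.
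\end{proof}

\subsection{The response in finite time}
Shadowing by a map which nearly preserves the initial distribution was proposed by Tupper \cite{T} for molecular dynamics. We construct such a map by following the vector field of least squares shadowing \cite{WHB}.

\begin{lemma}\label{lem:shadow}
Let $|a_1|,\dots,|a_n|\le2\eps$, and let $R\ge1$ satisfy $\eps nR^2\le c$. There is a diffeomorphism $H$ of $M$ such that, whenever $\Gamma_n(x)\le R$,
\[
\max_{0\le j\le n}\dist(F_{0,j}Hx,f^jx)\le C\eps\sqrt nR,\qquad|\log\Jac H(x)|\le C\eps nR^2 .
\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$ let $o_t(x)=(x_0,\dots,x_n)\in M^{n+1}$ be the orbit $x_0=x$, $x_j=f_{ta_j}(x_{j-1})$. Define $\cL$, $\cL^+$ and $\Gamma=\|\cL^+\|$ along it as in Subsection~\ref{ss:Gamma}, with $Df_{ta_j}$ in place of $Df$. Since $\|\cL\|\le C$, we have $\Gamma\ge c$. Put
\[
b_j=(\partial_tf_{ta_j})(x_{j-1}),\qquad v=\cL^+b .
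\]
Then $|b|\le C\eps\sqrt n$ and $|v|\le C\eps\sqrt n\,\Gamma$. The component $v_0(t,x)$ is a smooth time dependent vector field on $M$. Let $H_t$ be its flow, and put $H=H_1$ and $y_t=o_t\circ H_t$. Differentiating the orbit equation gives $\cL\,\partial_ty_t=b$. As $\partial_ty_t$ and $v$ have the same component of index $0$, they are equal.

All derivatives below are covariant. Along $t\mapsto y_t(x)$, the block $Df_{ta_j}(x_{j-1})$ of $\cL$ varies at a rate at most $C(|v_{j-1}|+\eps)$. Hence $\dot\cL$ has operator norm at most $C\eps\sqrt n\,\Gamma$ and trace norm at most $C\eps n\Gamma$. Now $1/\Gamma$ is the least singular value of $\cL$, so it varies at a rate at most $C\eps\sqrt n\,\Gamma$. If $\Gamma_n(x)\le R$, it follows that $\Gamma\le2R$ for all $t\in[0,1]$. The bound on $|v|$ now gives the first inequality.

For the second, write $\cL=(\cL_0\ \ \cL_1)$, where $\cL_0$ acts on the component of index $0$. The operator $\cL_1$ is block triangular with identities on the diagonal, so $\det\cL_1=1$. Moreover $Do_t=(I,-\cL_1^{-1}\cL_0)$. The identity $\det(I+B^*B)=\det(I+BB^*)$ gives
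\[
\det(Do_t^*Do_t)=\det(\cL_1\cL_1^*+\cL_0\cL_0^*)=\det(\cL\cL^*).
\]
Therefore $\det(Dy_t^*Dy_t)=\det(\cL\cL^*)\,(\Jac H_t)^2$. Take half the logarithmic derivative in $t$. By the first variation formula for volume,
\[
\partial_t\log\Jac H_t=\sum_{i=1}^d\langle\nabla_{e_i}v,e_i\rangle-\tr(\dot\cL\cL^+),
\]
where $(e_i)$ is an orthonormal basis of the tangent space of $o_t(M)\subset M^{n+1}$. For a unit vector $e$ in this space, $\|\nabla_e\cL\|\le C$ and $|\nabla_eb|\le C\eps$. Also
\[
\nabla_e\cL^+=-\cL^+(\nabla_e\cL)\cL^++(I-\cL^+\cL)(\nabla_e\cL)^*(\cL\cL^*)^{-1}
\]
has norm at most $C\Gamma^2$. So $|\nabla_ev|\le C\eps\sqrt n\,\Gamma^2$. The trace is at most $C\eps n\Gamma^2$ in absolute value. Integrating in $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:osel}
For almost every $x$ we have $\frac1n\log\Gamma_n(x)\to0$.
\end{lemma}
\begin{proof}
Let $\Pi^+$ and $\Pi^-=I-\Pi^+$ be the Oseledets projections on the sums of the spaces with positive and with non-positive exponents. Let $\delta>0$. By the multiplicative ergodic theorem and the temperedness of its constants \cite[Chapter 3]{BP}, for almost every $x$ there is $C(x)$ such that, for all $n$ and $0\le i\le j\le n$,
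\[
\|Df^{j-i}\Pi^-(f^ix)\|+\|Df^{i-j}\Pi^+(f^jx)\|\le C(x)e^{\delta n}.
\]
The vector
\begin{equation}\label{green}
v_j=\sum_{1\le i\le j}Df^{j-i}\Pi^-b_i-\sum_{j<i\le n}Df^{j-i}\Pi^+b_i
\end{equation}
solves $\cL v=b$. Hence $c\le\Gamma_n(x)\le(n+1)C(x)e^{\delta n}$.
\end{proof}

From now on $m(\vp)=0$ and $\|\vp\|_{C^1}\le1$. Put
\[
\kappa(i)=\int\sigma\,\vp\circ f^i\,dm,\qquad e_t=\int\vp\circ F_{0,t}\,dm-\sum_{j=1}^ta_j\cdot\kappa(t-j).
\]
Thus $e_t$ is the error in Kubo's formula at time $t$. In the slow case let $I\ge2$ be any fixed integer. In the fast case let $I=\lceil L^{2l+1}\rceil$. Let $\mathcal J$ be the $I$-th block.

\begin{lemma}\label{lem:finite}
Uniformly in $\vp$ and in the realization, $\sum_{t\in\mathcal J}e_t$ is $o(\eps L)$ in the slow case, and $O(\eps^{1+c})$ in the fast case under \eqref{tail}.
\end{lemma}
\begin{proof}
In the slow case the constants in this proof may depend on $I$. Let $n=\lceil IKL\rceil$, so that $\mathcal J\subset[1,n]$. We have
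\[
\int\vp\circ F_{j-1,t}\,dm-\int\vp\circ F_{j,t}\,dm=\int(\rho_{a_j}-1)\,\vp\circ F_{j,t}\,dm .
\]
Summing over $j$ and using \eqref{rho} and \eqref{aj}, we get for $t\le n$
\begin{equation}\label{et}
e_t=\sum_{j=1}^t\int(s_ja\cdot\sigma)\,\big(\vp\circ F_{j,t}-\vp\circ f^{t-j}\big)\,dm+O(\eps^2n).
\end{equation}

Let $R=\eps^{-1/4}$, $\cG=\{\Gamma_n\le R\}$ and $\beta=m(M\setminus\cG)+\eps^{1/2}n$. Given $i\ge0$ and an interval $J'\subset[i,n]$, put
\[
Z=\sum_{t\in J'}\vp\circ F_{i,t},\qquad Z_0=\sum_{t\in J'}\vp\circ f^{t-i}.
\]
Let $H$ be given by Lemma~\ref{lem:shadow} for $a_{i+1},\dots,a_{i+n}$. Then $m(M\setminus H\cG)\le C\beta$. For $\Psi\in C^1$, changing variables by $H$ in $\int_{H\cG}\Psi Z\,dm$ gives
\begin{equation}\label{compare}
\begin{split}
\Big|\int\Psi\,(Z-Z_0)\,dm\Big|\le{}&\int_{M\setminus H\cG}|\Psi Z|\,dm+\int_{M\setminus\cG}|\Psi Z_0|\,dm\\
&+Cn^2\big(\eps^{1/2}\|\Psi\|_\infty+\eps^{3/4}\|\Psi\|_{C^1}\big).
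\end{split}
\end{equation}

In the fast case $n\le L^C$, and \eqref{tail} gives $\beta\le C\eps^c$. Apply \eqref{compare} with $i=j$, $J'=\{t\}$ and $\Psi=s_ja\cdot\sigma$. Each integral in \eqref{et} is $O(\eps^{1+c})$. There are at most $n^2$ of them, so the claim holds with a smaller $c$.

In the slow case Lemma~\ref{lem:osel} only gives $\beta\to0$, and the terms have to be summed before they are estimated. Cut the first $I$ blocks into a bounded number of short intervals. It is enough to bound the contribution to \eqref{et} of the pairs $j\in J$, $t\in J'$, for two such intervals. If $J=J'$, it is $O(\eps^{3/2}L^2)$ by (i).

Suppose that $J$ precedes $J'$. Let $i$ be the last element of $J$ and $s$ the common value of the $s_j$ on $J$. For $j\in J$ and $t\in J'$, the change of variables $F_{j,i}$ and (i) give
\[
\int\sigma\,\vp\circ F_{j,t}\,dm=\int\sigma\circ f^{j-i}\ \vp\circ F_{i,t}\,dm+O(\eps^{1/2}).
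\]
So the contribution equals $\int\Psi\,(Z-Z_0)\,dm+O(\eps^{3/2}L^2)$, with
\[
\Psi=\sum_{j\in J}(sa\cdot\sigma)\circ f^{j-i}.
\]
We have $\|\Psi\|_\infty\le C\eps L$ and $\|\Psi\|_{C^1}\le C\eps^{1/2}$. By Lemma~\ref{lem:mix}, $\|\Psi\|_4\le C\eps\sqrt L$ and $\|Z\|_2+\|Z_0\|_2\le C\sqrt L$. By H\"older's inequality, the right side of \eqref{compare} is at most
\[
C\beta^{1/4}\eps L+C\eps^{5/4}L^3=o(\eps L).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
By Lemmas~\ref{lem:smooth} and~\ref{lem:gap}, the oscillation of $P^iu$ tends to zero exponentially in $i$, uniformly over $|u|\le1$. So the Markov chain with transition operator $P$ is uniformly ergodic. Let $\pi$ be its stationary measure. The chain whose state is the position at the start of a block, together with the data of that block, is uniformly ergodic as well. It therefore obeys the strong law of large numbers from every initial point \cite[Chapter 17]{MT}. Applying this to the block lengths and to the block sums of a countable dense set of continuous functions, we see that the steady state exists and that
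\begin{equation}\label{mua}
\mu_a(\vp)=\frac{\pi(B)}{\EE\tau},\qquad B=\EE\sum_{t=1}^\tau\vp\circ F_{0,t}.
\end{equation}

Since $\mu^*(1)=0$, it suffices to treat $m(\vp)=0$ and $\|\vp\|_{C^1}\le1$. Then $\|B\|_2\le C\sqrt L$ by Lemma~\ref{lem:mix}(3). Let $\rho$ be the density of $F_*m$ and let $W=\EE\rho-1$. Then $m(W)=0$ and $m(Pu)-m(u)=\int Wu\,dm$. By Lemma~\ref{lem:gap},
\begin{equation}\label{rest}
\begin{split}
|\pi(B)-m(P^{I-1}B)|&\le\sum_{i\ge I-1}\|W\|_2\,[P^iB]\\
&\le C\|W\|_2\sqrt L\,\nu^{2l}\exp(-cI\nu^{-2l}).
\end{split}
\end{equation}
To bound $W$, note that
\[
\log\rho\circ F=\sum_{j=1}^\tau\log\rho_{a_j}\circ F_{0,j}=\sum_{j=1}^\tau(s_ja\cdot\sigma)\circ F_{0,j}+O(\eps^2L).
\]
In the fast case this gives $\|W\|_2\le C\eps L$, and \eqref{rest} is $O(\eps^{1+c})$ by the choice of $I$. In the slow case $s_j$ is constant in the block, so Lemma~\ref{lem:mix}(3) gives $\|W\|_2\le C\eps\sqrt L$. Then \eqref{rest} is at most $C\eps Le^{-cI}$, with $C$ and $c$ independent of $I$.

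Next, since the blocks are independent and identically distributed,
\[
m(P^{I-1}B)=\EE\sum_{t\in\mathcal J}\int\vp\circ F_{0,t}\,dm=\EE\sum_{t\in\mathcal J}\Big(e_t+\sum_{j=1}^ta_j\cdot\kappa(t-j)\Big).
\]
Given the lengths of the blocks, each $a_j$ has mean $a$. Also $\sum_{j=1}^t\kappa(t-j)=\mu^*(\vp)+O(e^{-\gamma t})$, and $t>\tau$ on $\mathcal J$. Hence
\[
m(P^{I-1}B)=(\EE\tau)\,a\cdot\mu^*(\vp)+O\big(\eps\,\EE e^{-\gamma\tau}\big)+\EE\sum_{t\in\mathcal J}e_t .
\]
Divide by $\EE\tau\ge cL$ and use \eqref{mua}, \eqref{rest} and Lemma~\ref{lem:finite}. In the fast case every error is $O(\eps^{1+c})$, which proves Theorem~\ref{thm:B}. In the slow case we obtain
\[
\limsup_{a\to0}\ \frac1\eps\sup_\vp|\mu_a(\vp)-a\cdot\mu^*(\vp)|\le Ce^{-cI}.
\]
Letting $I\to\infty$ proves Theorem~\ref{thm:A}.\qed

\section{Verifying the assumptions, and two counterexamples}\label{examples}

\subsection{Examples}\label{ss:ex}
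Ergodic toral automorphisms \cite{Lin} and time-one maps of smooth contact Anosov flows \cite{Li} satisfy \eqref{mix}. For them, formula \eqref{green} gives $\Gamma_n\le Cn^C$ everywhere, so \eqref{tail} holds too.

A class with much less structure is the following. Let $A$ be a hyperbolic automorphism of $\TT^2$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Let $g^t$ be the geodesic flow on the unit tangent bundle $Y$ of a closed oriented hyperbolic surface, and let $\omega\in C^\infty(\TT^2)$ have positive mean. Put
\begin{equation}\label{skew}
f(x,y)=(Ax,g^{\omega(x)}y),\qquad\omega_t=\sum_{j=0}^{t-1}\omega\circ A^j .
\end{equation}
By \cite[Theorem 4.1(a)]{DDKN}, such a skew product is exponentially mixing when the base and the fibre flow are exponentially mixing, and $\omega$ has non-zero mean and satisfies exponential large deviation bounds. These conditions are classical here, so \eqref{mix} holds.

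Use the frame formed by the unstable and stable directions of $A$ and the unstable, stable and flow directions of $g^t$. In it, $Df^t$ is the matrix
\begin{equation}\label{Dt}
D_t=\diag\big(\lambda^t,\lambda^{-t},e^{\omega_t},e^{-\omega_t},1\big)
\end{equation}
plus two entries in the last row, which come from $d\omega_t$. To solve $\cL v=b$, solve backwards in time for the first and third coordinates, forwards for the second and fourth, and then forwards for the fifth. This gives
\[
\Gamma_n\le Cn^2\max_{0\le i\le j\le n}e^{\omega_i-\omega_j}.
\]
If $\omega_j<-u$ then $j\ge u/\|\omega\|_\infty$, and the set $\{\omega_j<0\}$ has measure at most $Ce^{-cj}$. So $\{\inf_j\omega_j<-u\}$ has measure at most $Ce^{-cu}$, and \eqref{tail} follows. Both theorems therefore apply to every smooth family through \eqref{skew} which satisfies \eqref{span}. We now show that such families can contain maps with sinks arbitrarily close to $f$.

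\subsection{A steady field}
We prove the first part of Proposition~\ref{prop:sharp}. As in Ma\~n\'e's work \cite{Ma}, the absence of a dominated splitting is used to change the multipliers of a periodic orbit. Here this is done at a bounded number of points, so the perturbation is small in $C^\infty$.

Take $A$ with two fixed points $p_+$ and $p_-$. Choose points $z_1,\dots,z_8$ on distinct heteroclinic orbits, going from $p_+$ to $p_-$ for odd $i$ and from $p_-$ to $p_+$ for even $i$. The union $\Omega$ of these orbits and of $p_\pm$ is compact and countable, and each $z_i$ is isolated in it. Let $y_0\in Y$ be periodic, and let $T>32\log\lambda+1$ be a multiple of its period. Choose $\omega$ with positive mean, locally constant near $\Omega$ with values $\pm T$ there, and with $\omega(p_\pm)=\pm T$.

Near each $(z_i,y_0)$ take a product chart, linear in $x$, whose axes at the points $(x,y_0)$ form the frame above. Let $f_a=h_a\circ f$, where $h_a$ is supported in small disjoint neighbourhoods $U_i$ of these eight points. We choose the finite dimensional family $h_a$ so that, on smaller neighbourhoods, it runs through all eight-tuples of affine maps close to the identity. We then add parameters to obtain \eqref{span}; they will be set to zero in $a$.

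For large $n$, the segments $(A^jz_i)_{-n\le j<n}$, $i=1,\dots,8$, form a periodic pseudo-orbit with jumps $O(\lambda^{-n})$. The sum of $\omega$ along it is a bounded multiple of $T$. We make this sum zero by changing the length of the last segment by a bounded amount. The pseudo-orbit is $O(\lambda^{-n})$-shadowed by the orbit of a point $x_0$ of period $N=16n+O(1)$. Then $(x_0,y_0)$ is periodic for $f$, and its orbit lies in $\TT^2\times\{y_0\}$. During one period it visits $U_i$ exactly once, at time $t_i=(2i-1)n$. Along this orbit $d\omega=0$, so $Df^t=D_t$, and
\[
\omega_{t_i}=(-1)^{i+1}Tn+O(1),\qquad D_N=\diag(\lambda^N,\lambda^{-N},1,1,1).
\]

Apply the identity
\[
\begin{pmatrix}u&0\\0&1/u\end{pmatrix}=
\begin{pmatrix}1&0\\-1/u&1\end{pmatrix}
\begin{pmatrix}1&u-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&1/u-1\\0&1\end{pmatrix}
\]
in the coordinates $(1,3)$ with $u=\lambda^{-N}$, and in the coordinates $(2,3)$ with $u=\lambda^N$. It gives $D_N^{-1}=E_8\cdots E_1$, where $E_i$ differs from the identity in one off-diagonal entry, of size at most $\lambda^N$. This entry is in position $(1,3)$ or $(2,3)$ for odd $i$, and in position $(3,1)$ or $(3,2)$ for even $i$. By \eqref{Dt}, the matrices $B_i=D_{t_i}E_iD_{t_i}^{-1}$ are therefore within $C\lambda^{2N}e^{-Tn}\le Ce^{-n}$ of the identity.

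Choose $a$ so that $h_a$ fixes the point of the orbit in $U_i$, with derivative $B_i$ for $i<8$ and $(1-e^{-n})B_8$ for $i=8$. Then $0<\eps\le Ce^{-n}$, and $(x_0,y_0)$ is periodic for $f_a$ with
\[
Df_a^N=(1-e^{-n})D_NE_8\cdots E_1=(1-e^{-n})\,\id .
\]
With $s_j\equiv1$, any composition of $N$ consecutive maps $f_{a_j}$ takes, in a chart centred at this point, the form
\[
z\mapsto(1-e^{-n})z+O\big(e^{C_0n}(|z|^2+\eps^K)\big).
\]
The intermediate points stay within $e^{C_0n}(|z|+\eps^K)$ of the periodic orbit. Here $C_0\ge2$ is independent of $n$ and $K$. If $K\ge3C_0+2$ and $n$ is large, the ball $|z|<e^{-2C_0n}$ is mapped into itself, and the orbits starting in it stay exponentially close to $\TT^2\times\{y_0\}$ forever. Any smooth $\vp=\vp(y)$ with zero mean and $\vp(y_0)=1$ has the required property.\qed

\subsection{An intermittent map}
We prove the second part of Proposition~\ref{prop:sharp}. On $(\RR/2\pi\mathbb Z)^2$ let
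\[
f(x,y)=\big(x+y+h(x),\,y+h(x)\big),\qquad h(x)=x-\sin x .
\]
This map preserves area and has a neutral fixed point at the origin. Liverani and Martens \cite{LM} proved that its correlations for $C^1$ observables are $O(n^{-2}\log^4n)$, hence summable. Take a family satisfying \eqref{span} such that, for $a=(\eps,0,\dots,0)$, we have $f_a=(1-\eps)f$ near the origin.

In the norm $\|(x,y)\|=\eps|x|/8+|y|$, the matrix $Df(0)$ has norm at most $1+\eps/8$. On the ball $\|z\|<\eps^3$ we have $|h(x)|\le C\eps^6$. Since $s_j\ge1/2$, for $K\ge5$ and $z$ in this ball,
\[
\|f_{a_j}z\|\le(1-\eps/2)(1+\eps/8)\eps^3+C\eps^5<\eps^3 .
\]
So the ball is forward invariant for every realization, and it shrinks to the origin as $\eps\to0$. Any smooth $\vp$ with zero mean and $\vp(0)=1$ has the required property.\qed

\end{document}
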